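# The odd and dominating Hadwiger conjectures for quasi-line graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is quasi-line if the neighborhood of each vertex is a union of two cliques. Proper circular arc graphs and line graphs of multigraphs are examples. The odd Hadwiger conjecture and the dominating Hadwiger conjecture ask for a complete minor of order $\chi(G)$ that satisfies a parity condition and a domination condition, respectively. Both fail for claw-free graphs. We prove both for quasi-line graphs, with one minor that satisfies the two conditions at once. The odd case answers a question of Ji, Song, Weiss and Zhang.

## 1 Introduction

A graph is *quasi-line* if the neighbors of each vertex can be covered by two cliques. The class contains the proper circular arc graphs and the line graphs of multigraphs. It is contained in the class of *claw-free* graphs, which are the graphs with no induced $K_{1,3}$. Chudnovsky and Seymour [8,9] described the structure of quasi-line graphs, and their description has been used to study colorings [5,7,18] and stable set polytopes [10]. This paper concerns the complete minors of these graphs.

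**Definition 1.1.** A **$K_t$-model** in a graph $G$ is a sequence $(T_1,\dots,T_t)$ of vertex disjoint trees in $G$, any two of which are joined by an edge. Such a model exists exactly when $K_t$ is a minor of $G$.

**Definition 1.2.** A model is **odd** if its vertices can be colored red and blue so that each tree is properly colored and any two trees are joined by an edge whose ends have the same color.

**Definition 1.3.** A model is **dominating** if, for all $i<j$, every vertex of $T_j$ has a neighbor in $T_i$. Following [17], we write $\mathrm{had}_{od}(G)$ for the largest $t$ such that $G$ has a $K_t$-model that is both odd and dominating.

Hadwiger conjectured that a graph with chromatic number $t$ has a $K_t$-model. Two stronger statements were proposed later.

**Conjecture 1.4 (Gerards and Seymour, see [15]).** *Every graph $G$ has an odd $K_{\chi(G)}$-model.*

**Conjecture 1.5 (raised by Illingworth and Wood [14]).** *Every graph $G$ has a dominating $K_{\chi(G)}$-model.*

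Conjecture 1.5 holds when $\chi(G)\le5$ [12,14], but all three statements are now known to fail in general. Kühn, Sauermann, Steiner and Wigderson [19] disproved Conjecture 1.4, Illingworth and Steiner [13] presented a disproof of Conjecture 1.5, and a preprint of OpenAI [21] gives a counterexample to Hadwiger's conjecture itself. All these counterexamples have independence number two, so they are claw-free. It remains to find the classes in which the statements do hold.

Hadwiger's conjecture was proved for line graphs of multigraphs by Reed and Seymour [23], for proper circular arc graphs by Belkale and Chandran [1], and for quasi-line graphs by Chudnovsky and Fradkin [6]. Steiner [26] proved Conjecture 1.4 for line graphs of simple graphs, and Ji, Song, Weiss and Zhang [16, Section 3] asked whether his theorem extends to quasi-line graphs. Conjecture 1.5 is known for $2K_2$-free graphs [25] and for some graphs of independence number two [24]. Kawarabayashi, Wood and Yip [17] proved that $\mathrm{had}_{od}(G)\ge\frac23\chi(G)$ for claw-free graphs. This is the best earlier bound on $\mathrm{had}_{od}$ that we know for quasi-line graphs.

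We prove that
$$\mathrm{had}_{od}(G)\ge\chi(G)\quad\text{for every quasi-line graph }G.$$
This settles both conjectures for the class and strengthens the theorems just quoted from [1,6,23,26].

The plan comes from Belkale and Chandran [1]. They keep a clique $Q$ as single vertices of the minor and supply the missing $\chi-|Q|$ branch sets by disjoint paths that run around the circle. If the paths do not exist, they color the graph with fewer colors. We carry out this plan with control of parity, and also away from the circle, where spanning subgraphs of a multigraph take the place of the paths.

**Remark 1.6.** The result does not extend to claw-free graphs, where the factor $\frac23$ is asymptotically best possible [17,19]. Nor can the minor be required to be a subdivision, because Catlin's counterexamples [3] to Hajós' conjecture are quasi-line.

## 2 Preliminaries

Graphs are finite and simple. Multigraphs may have parallel edges, but have no loops unless we say so. For a set $U$ of vertices of a multigraph, $e(U)$ is the number of edges with both ends in $U$, and $d(U)$ is the number with exactly one end in $U$. A set is *odd* or *even* according to its size. For a function $\xi$ on the vertices, $\xi(U)$ is the sum of its values on $U$.

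All our models are built in the following way.

**Lemma 2.1.** *Let $Q$ be a clique of $G$. Let $T_1,\dots,T_x$ be disjoint connected subgraphs of $G-Q$, each properly colored red and blue. Suppose that*

1. *every vertex of $Q$ has a red neighbor in every $T_i$;*
2. *for $i<j$, every vertex of $T_j$ has a neighbor in $T_i$, and some edge between $T_i$ and $T_j$ has two red ends.*

*Then $\mathrm{had}_{od}(G)\ge|Q|+x$.*

**Proof.** List spanning trees of $T_1,\dots,T_x$, followed by the vertices of $Q$ as one-vertex trees colored red. ∎

**Definition 2.2.** A **circular interval graph** is given by a finite set of points on a circle and a family of intervals of the circle. The points are the vertices, and two points are adjacent when some interval contains both. These are exactly the proper circular arc graphs. A **linear interval graph** is defined in the same way on a line.

**Definition 2.3.** A **strip** $(S,X,Y)$ is a linear interval graph $S$ with two cliques $X$ and $Y$, where $X$ is an initial segment and $Y$ is a final segment of the vertex order. Let $D$ be a directed multigraph, with loops allowed, and let $(S_e,X_e,Y_e)$ be a strip for each edge $e$ of $D$. The **hub** $C_w$ of a vertex $w$ of $D$ is the union of the sets $X_e$ for $e$ leaving $w$ and the sets $Y_e$ for $e$ entering $w$. The **composition** of the strips is their disjoint union with every hub made into a clique.

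**Definition 2.4.** Disjoint cliques $A,B$ form a **nonlinear homogeneous pair** if $A\cup B$ contains an induced $4$-cycle, and every other vertex is adjacent to all or none of $A$ and to all or none of $B$.

We use five known theorems.

**Theorem 2.5.**

*(a) (Chudnovsky and Fradkin [5]; see also [7].) A quasi-line graph with a nonlinear homogeneous pair has a proper subgraph that is quasi-line and has the same chromatic number.*

*(b) (Chudnovsky and Seymour [8,9]; see [7,18] for this form.) A connected quasi-line graph with no clique cutset and no nonlinear homogeneous pair is a circular interval graph or a composition of strips.*

**Theorem 2.6 (Chudnovsky and Seymour [8]; see also [10]).** *Let $G$ be a composition of strips. A vector $\xi\ge0$ is a convex combination of incidence vectors of stable sets of $G$ if and only if*

1. *$\xi(K)\le1$ for every clique $K$;*
2. *$\xi(T)\le(|\mathcal F|-1)/2$ for every family $\mathcal F$ of an odd number of cliques, where $T$ is the set of vertices that lie in at least two members of $\mathcal F$.*

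**Theorem 2.7 (Chen, Jing and Zang [4]; the Goldberg–Seymour conjecture).** *A multigraph is $t$-edge-colorable if its maximum degree is at most $t-1$ and $e(U)\le t(|U|-1)/2$ for every odd set $U$.*

**Theorem 2.8 (Gallai [11]).** *A vertex-critical graph $G$ with connected complement has at least $2\chi(G)-1$ vertices.*

**Theorem 2.9 (Nash-Williams [20], Tutte [27]).** *A multigraph has $p$ edge disjoint spanning trees if and only if, for every partition of its vertex set into $j$ parts, at least $p(j-1)$ edges join different parts.*

Fix a multigraph $H$ and an integer $p\ge1$. Call a nonempty set $U$ of vertices *rich* if $H[U]$ has $p$ edge disjoint spanning trees; single vertices are rich. The *pieces* of a set are its maximal rich subsets. The next lemma is a standard consequence of Theorem 2.9.

**Lemma 2.10.** *The pieces of a set $U$ partition $U$. Among any $j\ge2$ of them, fewer than $p(j-1)$ edges join different pieces.*

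**Proof.** Let $A$ and $B$ be intersecting rich sets. Contracting $A$ in $H[A\cup B]$ leaves $p$ edge disjoint connected spanning subgraphs, which come from the trees of $H[B]$. Combining them with the trees of $H[A]$ shows that $A\cup B$ is rich. This proves the first statement.

If the second fails, take a smallest family of $j\ge2$ pieces for which it fails. Divide the family into $i\ge2$ groups. By minimality, at most $p(j-i)$ edges join different pieces of the same group, so at least $p(i-1)$ edges join different groups. Apply Theorem 2.9 with each piece contracted, and add the trees inside the pieces. The union of the family is then rich, a contradiction. ∎

The *overlap* of a coloring of a strip $(S,X,Y)$ is the number of colors that appear on both $X$ and $Y$. King and Reed [18] used this parameter to compare compositions of strips with line graphs, and we use it for the same purpose.

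**Lemma 2.11.** *Let $(S,X,Y)$ be a strip with $\omega(S)\le t-1$, and put $\alpha=|X|$, $\beta=|Y|$. Let $\ell$ and $h$ be the least and the greatest overlap of a $t$-coloring of $S$.*

*(a) Every integer in $[\ell,h]$ is the overlap of a $t$-coloring, and $h\ge\alpha+\beta-t+1$.*

*(b) Let $I$ be a random stable set of $S$ that contains each vertex with probability $1/t$. Then $\ell\le t\Pr(I\text{ meets both }X\text{ and }Y)\le h$.*

**Proof.** Let $P$ be the polytope of all $\xi\in[0,1]^{V(S)}$ such that $\xi=1$ on $X$ and
$$|K|-(t-\alpha)\le\xi(K)\le\alpha$$
for every maximal clique $K$. Since $S$ is perfect, the integer points of $P$ are the incidence vectors of the sets $A\supseteq X$ such that $S[A]$ is $\alpha$-colorable and $S-A$ is $(t-\alpha)$-colorable. Hence the values of $\xi(Y)$ at integer points are exactly the overlaps of $t$-colorings.

The maximal cliques and $Y$ are sets of consecutive vertices, so their incidence vectors form a totally unimodular matrix. Thus $P$ is integral, and $\xi(Y)$ ranges over $[\ell,h]$ on $P$. The section of $P$ by $\xi(Y)=o$ is also integral for every integer $o$. This gives the first part of (a). For the second part, color $S$ with $t-1$ colors.

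For (b), put $\xi(v)=t\Pr(v\in I\text{ and }I\text{ meets }X)$. The set $I$ meets $X$ with probability $\alpha/t$. So for every clique $K$,
$$\xi(K)=t\Pr(I\text{ meets }K\text{ and }X)\le\alpha,\qquad |K|-\xi(K)=t\Pr(I\text{ meets }K\text{ but not }X)\le t-\alpha .$$
Hence $\xi\in P$, and $\xi(Y)$ is the quantity in (b). ∎

The last lemma of this section is a variant of [2, Lemma 6.1.1].

**Lemma 2.12.** *Let $F$ be a connected multigraph with exactly one cycle, possibly of length two. Its edges can be colored red and blue so that every vertex meets a red edge, and the adjacencies between edges of different colors form a connected spanning subgraph of the line graph $L(F)$.*

**Proof.** Direct the edges outside the cycle towards the cycle, and color them starting from the leaves. The edge leaving a vertex is blue if some edge entering that vertex is red, and is red otherwise.

If the cycle is even, color it alternately. If it is odd, choose a vertex $u$ on it, with an entering edge if possible. Color the cycle alternately, starting and ending at $u$. Make the two cycle edges at $u$ blue if a red edge enters $u$, and red otherwise.

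Every vertex now meets a red edge. Unless $F$ is an odd cycle, every vertex of degree at least two meets both colors. The edges at such a vertex are connected by adjacencies between different colors, and the claim follows because $F$ is connected. If $F$ is an odd cycle, these adjacencies form a spanning path of $L(F)$. ∎

## 3 The odd and dominating Hadwiger conjectures for quasi-line graphs

Assume that some quasi-line graph has $\mathrm{had}_{od}<\chi$. Let $\mathcal G$ be such a graph with as few vertices plus edges as possible. Table 1 lists the notation for this section. The last five rows apply only when $\mathcal G$ is a circular interval graph.

| Symbol | Meaning |
|---|---|
| $\mathcal G$ | the minimum counterexample |
| $t$ | $\chi(\mathcal G)-1$ |
| $n$ | the number of vertices of $\mathcal G$ |
| $O$, $r$ | a largest set of vertices lying in one interval, and its size |
| $x$ | $t+1-r$ |
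| $k$ | $n-r$ |
| $m$, $s$ | the integers with $n=mt+s$ and $1\le s\le t$ |
| $g$ | $m(x-1)$ |

*Table 1. Notation used in Section 3.*

**Lemma 3.1.** *The graph $\mathcal G$ is vertex-critical, with $\omega(\mathcal G)\le t$, minimum degree at least $t$, and $n\ge2t+1$. It has no clique cutset and no simplicial vertex. It is a circular interval graph or a composition of strips.*

**Proof.** By minimality, every proper quasi-line subgraph of $\mathcal G$ is $t$-colorable. So $\mathcal G$ is vertex-critical. It is therefore connected, has minimum degree at least $t$, and has no clique cutset. A clique of size $t+1$ would be an odd dominating model, so $\omega(\mathcal G)\le t$ and no vertex is simplicial. Theorem 2.5 gives the last statement.

To bound $n$ we argue as in [17]. In an odd model all one-vertex trees have the same color, so we may assume that every tree has a red vertex. If the complement of $\mathcal G$ is disconnected, then $\mathcal G$ is the join of two smaller quasi-line graphs. Concatenating their models gives an odd dominating $K_{t+1}$-model. So the complement is connected, and Theorem 2.8 applies. ∎

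We first treat the case in which only one branch set is missing.

**Lemma 3.2.** $\omega(\mathcal G)\le t-1$.

**Proof.** Suppose that $Q$ is a clique of size $t$. By Lemma 3.1, the graph $K=\mathcal G-Q$ is connected and every vertex of $Q$ has a neighbor in $K$. We find a connected subgraph of $K$, properly colored red and blue, in which every vertex of $Q$ has a red neighbor. Lemma 2.1 then gives a contradiction.

*Case 1: some $q\in Q$ has exactly one neighbor $u$ in $K$.* Take a $t$-coloring of $\mathcal G-q$. The $t$ neighbors of $q$ have distinct colors. Each $q'\in Q-q$ is joined to $u$ by a path that uses only the colors of $q'$ and $u$, since otherwise a Kempe exchange frees a color for $q$. This path meets $Q$ only in $q'$. Delete $q'$ from it, and take the union of $u$ and all the resulting paths. Make the vertices with the color of $u$ red and the others blue.

In the remaining cases, every vertex of $Q$ has at least two neighbors in $K$.

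*Case 2: for each $q\in Q$, the neighbors of $q$ in $K$ form a clique.* Grow a properly colored spanning tree of $K$ from a red root. Whenever a blue vertex is added, attach to it at once all its neighbors that are not yet in the tree. No two blue vertices are then adjacent in $K$. Hence every vertex of $Q$ has a red neighbor.

*Case 3: some vertex of $Q$ has nonadjacent neighbors $u,c$ in $K$.* Call a pair of vertices of $K$ *covering* if every vertex of $Q$ is adjacent to at least one of them. Since $\mathcal G$ is claw-free, any nonadjacent pair with a common neighbor in $Q$ is covering. It suffices to find a properly colored tree in $K$ in which both vertices of a covering pair have the same color.

Take an induced path from $u$ to $c$ in $K$, and color it properly with $u$ red. We may assume that $c$ is blue. Attach to $c$ all its neighbors in $K$ outside the path. Every neighbor of $c$ in $K$ is now red.

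We are done unless some $q'\in Q$ has no red neighbor. Such a vertex $q'$ is adjacent to $c$ and not to $u$. It has another neighbor $u'$ in $K$, and $u'$ is not adjacent to $c$. So $\{u',c\}$ is covering. Since $Q$ is a maximal clique, some vertex of $Q$ is nonadjacent to $c$. That vertex is adjacent to both $u$ and $u'$.

If $u$ and $u'$ are nonadjacent, all three pairs in $\{u,u',c\}$ are covering, and any spanning tree of $K$ will do. If they are adjacent, take a spanning tree that contains $uu'$. In this tree $c$ has the color of $u$ or of $u'$. ∎

We next exclude circular interval graphs. **From here to Lemma 3.8, suppose that $\mathcal G$ is a circular interval graph.**

Write $u\to v$ if the clockwise arc from $u$ to $v$ lies in one of the intervals. Distinct vertices $u,v$ are adjacent exactly when $u\to v$ or $v\to u$. The *distance from $u$ to $v$* is the number of clockwise steps from $u$ to $v$. If $u\to v$, this distance is less than $r$. A *block* is a set of consecutive vertices, read clockwise.

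Lemmas 3.1 and 3.2 give $m\ge2$ and $x\ge2$. Also $n=mr+g+s$. The two colorings in the next lemma are cyclic colorings of the kind used by Orlin, Bonuccelli and Bovet [22].

**Lemma 3.3.**

*(a) $g+s<r$. In particular, $r\ge2x$ and $k\ge4x-1$.*

*(b) The circle cannot be cut into $m+1$ blocks, each of size between $s$ and $t$, so that for every $j\le s$ the relation $\to$ fails from the $j$th vertex of each block to the $j$th vertex of the next block.*

**Proof.** (a) Otherwise $(m+1)r\le n\le(m+1)t$. Cut the circle into $m+1$ blocks of sizes between $r$ and $t$, and give color $j$ to the $j$th vertex of each block. This is a proper $t$-coloring, a contradiction. The other bounds follow from $g\ge2x-2$, $s\ge1$ and $k=(m-1)r+g+s$.

(b) Suppose that such blocks exist. For $j\le s$, give color $j$ to the $j$th vertex of each block. These color classes are stable. The set $B$ of remaining vertices has size $m(t-s)$.

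An interval that meets $B$ in only one block contains at most $t-s$ vertices of $B$. An interval that meets $B$ in two blocks contains $s$ colored vertices, so it contains at most $r-s\le t-s$ vertices of $B$. We can therefore color $B$ in cyclic order with $t-s$ new colors. This is a proper $t$-coloring of $\mathcal G$, a contradiction. ∎

**Lemma 3.4.** *If the distance from $u$ to $v$ is between $1$ and $2x-1$, then $u\to v$.*

**Proof.** Suppose not. Starting at $v$, cut the circle into $m$ blocks of size $r$ followed by one block of size $g+s$. We check the conditions in Lemma 3.3(b). They hold from each of the first $m$ blocks to the next, because the distance is $r$.

Number the vertices clockwise with $v$ in position $1$. For $j\le s$, the $j$th vertex of the last block has position at most $n-g$. The position of $u$ is at least $n-2x+2\ge n-g$. So the arc from the $j$th vertex of the last block to the $j$th vertex of the first block contains the arc from $u$ to $v$, and it lies in no interval. This contradicts Lemma 3.3(b). ∎

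As in [1], label the vertices clockwise as $q_1,\dots,q_r,a_1,\dots,a_k$, where $O=\{q_1,\dots,q_r\}$. The next definition adds a parity condition to the good path sets of [1].

**Definition 3.5.** An **even path set** consists of disjoint paths $P_1,\dots,P_x$ in $\mathcal G-O$ such that $P_i$ goes from $a_i$ to $a_{k-x+i}$ and has an even number of edges, and each step of a path goes from some $a_j$ to some $a_l$ with $j<l$ and $a_j\to a_l$.

**Lemma 3.6.** *$\mathcal G$ has no even path set.*

**Proof.** Suppose that it has one, and color each path properly with both ends red. We use the degree count of [1]. If $q\in O$ is adjacent to neither $a_i$ nor $a_{k-x+i}$, then its neighbors outside $O$ lie among $a_1,\dots,a_{i-1}$ and $a_{k-x+i+1},\dots,a_k$. Its degree is then at most $(r-1)+(x-1)=t-1$, which is impossible. So every vertex of $O$ has a red neighbor in every $P_i$.

By Lemma 3.4, the red vertices $a_1,\dots,a_x$ form a clique, and so do $a_{k-x+1},\dots,a_k$. A vertex $a_j$ outside $P_i$ either shares one of these cliques with an end of $P_i$, or lies between two consecutive vertices of $P_i$. In both cases it has a neighbor in $P_i$. Lemma 2.1 now gives $\mathrm{had}_{od}(\mathcal G)\ge r+x=t+1$, a contradiction. ∎

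**Lemma 3.7.** *We have $k=5x-1$. Moreover, for $1\le i\le x$, neither $a_i\to a_{i+2x}$ nor $a_{i+2x-1}\to a_{i+4x-1}$ holds.*

**Proof.** Suppose that $k-x$ is a sum of an even number of integers from $[x,2x-1]$. Start at each of $a_1,\dots,a_x$, and take these integers, in the same order, as successive step lengths. The steps are allowed by Lemma 3.4. The paths are disjoint because every step has length at least $x$. This is an even path set.

The sums with $2j$ terms fill the range $[2jx,\,2j(2x-1)]$. Since $x\ge2$, these ranges for $j\ge1$ cover every integer from $2x$ onwards except $4x-1$. As $k-x\ge2x$, Lemma 3.6 forces $k=5x-1$.

Now suppose that one of the two relations holds for some $i$. With Lemma 3.4, it gives a path $P_i$ with two edges from $a_i$ to $a_{i+4x-1}=a_{k-x+i}$, through $a_{i+2x}$ or $a_{i+2x-1}$. Delete $a_i$, $a_{i+2x-1}$, $a_{i+2x}$ and $a_{i+4x-1}$ from the sequence $a_1,\dots,a_k$. Call the remaining vertices $b_1,\dots,b_{5(x-1)}$. For $1\le j\le x-1$, take the sequence
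$$b_j,\quad b_{j+(x-1)},\quad b_{j+2(x-1)},\quad b_{j+3(x-1)},\quad b_{j+4(x-1)}.$$

A step passes over $x-2$ remaining vertices. There are $2x-2$ remaining vertices between $a_i$ and $a_{i+2x-1}$, and also between $a_{i+2x}$ and $a_{i+4x-1}$. So a step passes over at most two deleted vertices, and has length at most $x+1\le2x-1$. These sequences are therefore paths with four edges. They join $a_{i'}$ to $a_{k-x+i'}$ for all $i'\ne i$. Together with $P_i$ they form an even path set, contrary to Lemma 3.6. ∎

**Lemma 3.8.** *$\mathcal G$ is not a circular interval graph.*

**Proof.** We have $5x-1=k=(m-1)r+m(x-1)+s$. If $m\ge3$, the right side is at least $7x-2$, which is too large. So $m=2$, $r=3x+1-s$ and $t=4x-s$. Lemma 3.3(a) gives $2s\le x+2$, and hence $s\le x$.

Suppose that $s\le x-1$. Cut the circle into three blocks starting at $a_1$, $a_{2x+1}$ and $a_{4x+1}$. Their sizes are $2x$, $2x$ and $t$. For $j\le s$, Lemma 3.7 with $i=j$ and $i=j+1$ excludes $a_j\to a_{j+2x}$ and $a_{j+2x}\to a_{j+4x}$. The distance from $a_{j+4x}$ to $a_j$ is $t\ge r$. This contradicts Lemma 3.3(b).

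So $s=x$. Now start the blocks at $q_1$, $a_1$ and $a_{2x+1}$. Their sizes are $r$, $2x$ and $3x-1$, where $r=2x+1\le3x-1\le t$. The first and third blocks have size at least $r$, and Lemma 3.7 excludes $a_j\to a_{j+2x}$ for $j\le s$. This again contradicts Lemma 3.3(b). ∎

Thus $\mathcal G$ is a composition of strips. We show that it contains the line graph of a dense multigraph.

**Lemma 3.9.** *$\mathcal G$ has a subgraph $L(H)$, where $H$ is a multigraph with an odd number $N\ge5$ of vertices and with maximum degree at most $t-1$, such that*
$$|E(H)|=\frac{t(N-1)}2+1,\qquad e(U)\le\frac{t(|U|-1)}2\quad\text{for every odd }U\ne V(H).\tag{1}$$

**Proof.** We first show that the constant vector $1/t$ is not a convex combination of incidence vectors of stable sets. Suppose that it is. Then $\mathcal G$ has a random stable set $I$ that contains each vertex with probability $1/t$. We use $I$ to find a $t$-coloring of $\mathcal G$.

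Let $D$ be as in Definition 2.3. Consider an edge of $D$ from $w$ to $w'$, with strip $(S,X,Y)$. Let $\alpha,\beta,\ell,h$ be as in Lemma 2.11, and put $o=t\Pr(I\text{ meets both }X\text{ and }Y)$. Then $\ell\le o\le h$.

If $w=w'$, then $X$ and $Y$ are disjoint. Indeed, otherwise $V(S)=X\cup Y\subseteq C_w$, and the vertices of $S$ are simplicial. Since $X\cup Y$ is a clique in this case, we get $o=\ell=0$.

Replace the edge of $D$ by two new vertices $z,z'$ and
$$\ell\text{ edges }ww',\qquad\alpha-h\text{ edges }wz,\qquad h-\ell\text{ edges }wz',\qquad\beta-\ell\text{ edges }w'z.$$
Doing this for every edge of $D$ gives a loopless multigraph $M$. A vertex $w$ of $D$ has degree $|C_w|\le t-1$ in $M$. The vertex $z'$ has degree at most $\alpha\le t-1$. The vertex $z$ has degree $\alpha+\beta-h-\ell\le t-1$, by Lemma 2.11(a).

We turn $I$ into a random matching of $M$. For each strip, split the events below at random so that the stated unconditional probabilities hold.

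- If $I$ meets both $X$ and $Y$, take an edge $ww'$ (probability $\ell/t$), or take an edge $wz'$ and an edge $w'z$ (probability $(o-\ell)/t$).
- If $I$ meets only $X$, take an edge $wz$ (probability $(\alpha-h)/t$) or an edge $wz'$ (probability $(h-o)/t$).
- If $I$ meets only $Y$, take an edge $w'z$ (probability $(\beta-o)/t$).

Choose uniformly among the parallel edges of each type. The result is a matching, because $I$ has at most one vertex in each hub. Each edge of $M$ is chosen with probability $1/t$. Hence $e(U)\le t(|U|-1)/2$ for every odd set $U$ in $M$. By Theorem 2.7, $M$ has a $t$-edge-coloring.

For each strip, let $A$ be the set of colors on its edges of the first three types. Let $B$ be the set of colors on its edges of the first and fourth types. Then $|A|=\alpha$ and $|B|=\beta$. The colors of the edges $ww'$ lie in $A\cap B$, and those of the edges $wz$ lie in $A\setminus B$. So $\ell\le|A\cap B|\le h$.

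By Lemma 2.11(a), and after permuting colors, $S$ has a $t$-coloring that uses $A$ on $X$ and $B$ on $Y$. The vertices of each hub then receive distinct colors. So $\mathcal G$ is $t$-colorable, a contradiction.

The vector $1/t$ satisfies the clique inequalities. By Theorem 2.6, there is therefore an odd family $\mathcal F$ of cliques such that more than $t(|\mathcal F|-1)/2$ vertices lie in at least two of its members. Form a multigraph with vertex set $\mathcal F$. For each such vertex of $\mathcal G$, add one edge joining two members that contain it. The line graph of this multigraph is a subgraph of $\mathcal G$.

Restrict the multigraph to a minimal odd set $U$ with $e(U)>t(|U|-1)/2$, and delete edges until (1) holds. Since $\omega(\mathcal G)\le t-1$, the resulting multigraph $H$ has maximum degree at most $t-1$. Also $N\ne3$, because $t+1$ edges on three vertices are pairwise adjacent. ∎

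Fix this multigraph $H$, and put $V=V(H)$. The *deficiency* of $v\in V$ is $\operatorname{def}(v)=t-d(v)\ge1$. Our clique will be the set of edges at a vertex $v$, so $\operatorname{def}(v)+1$ further branch sets are needed. The vertex $v$ has to be chosen with care.

**Lemma 3.10.** *There is a vertex $v\in V$ such that, with $y=\operatorname{def}(v)+1$, the multigraph $H-v$ has $y$ edge disjoint spanning trees and $t\ge3y$.*

**Proof.** Let $S\subseteq V$ be even and nonempty. The number of edges that meet $S$ is $(t|S|-\operatorname{def}(S)+d(S))/2$. Applying (1) to $V\setminus S$ shows that this number is at least $t|S|/2+1$. Hence
$$d(S)\ge\operatorname{def}(S)+2.\tag{2}$$

Let $\lambda$ be the edge connectivity of $H$. Every cut has one even side. Among the even sets $Z$ with $d(Z)=\lambda$, choose a largest one. Let $w$ be a vertex of greatest deficiency in $Z$. Put $p=\lfloor\lambda/2\rfloor$, and define rich sets and pieces using this value of $p$. By (2), every $u\in Z-w$ has $2\operatorname{def}(u)\le\lambda-2$, and so
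$$\operatorname{def}(u)+1\le p.\tag{3}$$

**Claim 1.** *The set $V\setminus Z$ is rich.*

Suppose that it has $j\ge2$ pieces, with $c$ edges between different pieces. Summing $d$ over the pieces gives $2c+\lambda\ge j\lambda$. Thus $c\ge p(j-1)$, contrary to Lemma 2.10.

By Claim 1, we can choose a set $W$ that is maximal among the rich sets that contain $V\setminus Z$ but do not contain all of $Z-w$. Choose $v\in Z-w$ outside $W$. By maximality, $W$ is a piece of $V-v$.

**Claim 2.** *If $S$ is a piece of $V-v$ other than $W$, then $V\setminus S$ is rich.*

Let the pieces of $V\setminus S$ be $R,J_1,\dots,J_j$, where $v\in R$, and suppose that $j\ge1$. Each $J_i$ lies in a piece of $V-v$. That piece is disjoint from $S$, so it equals $J_i$.

Let $c$ be the number of edges between different sets $J_i$. Let $c_R$ and $c_S$ be the numbers of edges from $\bigcup J_i$ to $R$ and to $S$. Lemma 2.10, applied in $V\setminus S$ and in $V-v$, gives $c+c_R<pj$ and $c+c_S<pj$. Therefore
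$$\lambda j\le\sum_i d(J_i)=2c+c_R+c_S<2pj\le\lambda j.$$
This contradiction proves Claim 2.

For a piece $S$ as in Claim 2, the rich set $V\setminus S$ contains $W$ and $v$. By the maximality of $W$, it contains $Z-w$. Since $S\subseteq Z$, we get $S=\{w\}$. So $W$ is either $V-v$ or $V\setminus\{v,w\}$.

By (3), $H[W]$ has $y$ edge disjoint spanning trees. If $W=V-v$, these are the required trees. Otherwise, (1) shows that the number of edges from $w$ to $W$ is
$$|E(H)|-e(W)-d(v)\ge t+1-d(v)=y.$$
Add a different one of these edges to each tree.

It remains to bound $t$. We have $d(w)\ge\lambda\ge2y$ and $\operatorname{def}(w)\ge y-1$. If $d(w)=\lambda$, then $V-w$ is the even side of a minimum cut, so $|Z|=N-1\ge4$. In that case (2) gives $\lambda\ge2(y-1)+4$. Thus $d(w)\ge2y+1$ in all cases, and $t=d(w)+\operatorname{def}(w)\ge3y$. ∎

**Theorem 3.11.** *Every quasi-line graph $G$ has a $K_{\chi(G)}$-model that is both odd and dominating. In particular, Conjectures 1.4 and 1.5 hold for quasi-line graphs.*

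**Proof.** Suppose not, and let $\mathcal G$ be the minimum counterexample. Take $H$ from Lemma 3.9, and take $v$ and $y$ from Lemma 3.10. Since $t\ge3y$ and $N\ge5$,
$$|E(H-v)|=\frac{t(N-3)}2+y\ge\frac{3y(N-3)}2+y\ge y(N-2)+y.$$
The $y$ spanning trees of $H-v$ use $y(N-2)$ edges, so at least $y$ edges are unused. Add a different unused edge to each tree. This gives edge disjoint connected spanning subgraphs $F_1,\dots,F_y$ of $H-v$, each with exactly one cycle.

Color each $F_i$ by Lemma 2.12. Let $T_i$ be the resulting connected, properly colored subgraph of $L(H)$ with vertex set $E(F_i)$. Let $Q$ be the set of edges of $H$ at $v$, which is a clique of $L(H)$.

Every vertex of $H-v$ meets a red edge of every $F_i$, and every edge of $H$ has an end in $H-v$. So every vertex of $L(H)$ outside $T_i$ has a red neighbor in $T_i$. Each $T_j$ contains a red vertex, so both conditions of Lemma 2.1 hold. Hence
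$$\mathrm{had}_{od}(\mathcal G)\ge|Q|+y=d(v)+\operatorname{def}(v)+1=t+1=\chi(\mathcal G),$$
a contradiction. ∎
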